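\documentclass[11pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Diag}{\mathbf{Diag}}
\def\ba{\mathbf{a}}\def\bb{\mathbf{b}}\def\bd{\mathbf{d}}
\def\bff{\mathbf{f}}\def\bg{\mathbf{g}}\def\bh{\mathbf{h}}
\def\br{\mathbf{r}}\def\bt{\mathbf{t}}\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}\def\bx{\mathbf{x}}\def\by{\mathbf{y}}
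\def\bz{\mathbf{z}}\def\bB{\mathbf{B}}\def\bC{\mathbf{C}}
\def\bD{\mathbf{D}}\def\bI{\mathbf{I}}\def\bL{\mathbf{L}}
\def\bM{\mathbf{M}}\def\vone{\mathbf{1}}\def\vzero{\mathbf{0}}
\def\blam{\boldsymbol{\lambda}}

\begin{document}

\title{$\ell_2$-norm Flow Diffusion via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\ell_2$-norm flow diffusion problem asks to spread mass over a graph at minimum electrical energy, subject to a capacity at each vertex. Its dual is a Laplacian quadratic program with nonnegativity constraints. Chen, Peng and Wang solved it in $O(m\log^8 n\log(1/\eps))$ time by rebuilding each component of a recursive Laplacian solver for the constrained setting.

We give a short proof of their theorem, with $\log^6 n$ in place of $\log^8 n$. The algorithm replaces the constraints by an exponential penalty and takes $O(\log n\log(n/\eps))$ plain Newton steps, each of which is one ordinary diagonally dominant linear system. The maximum principle for graph Laplacians reduces the convergence analysis to a bound on the scalar function $1+t-e^t$.
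\end{abstract}

\section{Introduction}

A standard way to find a cluster near a set of seed vertices is to place mass on the seeds and observe how it spreads. Fountoulakis, Wang and Yang~\cite{FWY20} proposed to let it spread along a cheapest flow, and showed that the resulting vertex potentials reveal low conductance cuts. Chen, Peng and Wang~\cite{CPW21} then proved that, for the $\ell_2$ cost, these potentials can be computed to high accuracy in nearly linear time.

The problem differs from solving a Laplacian system only in that the potentials must be nonnegative. In~\cite{CPW21} this constraint is carried through every level of a recursive solver. That calls for a larger class of objective functions, data structures and a compression scheme for them, a new kind of preconditioner, and an inexact accelerated proximal method. In this paper we deal with the constraint outside the linear solver, and need none of these tools.

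\subsection{Flow Diffusion}

Let $G=(V,E,c)$ be an undirected graph with $n$ vertices, $m$ edges and positive conductances. Let $\bB$ be its incidence matrix, $\bC$ the diagonal matrix of conductances, and $\bL=\bB^\top\bC\bB$ its Laplacian. For $\bd\in\Real^V$ with $\vone^\top\bd\ge0$, the $\ell_2$-norm flow diffusion problem is to minimize $\sum_e f_e^2/(2c(e))$ subject to $\bB^\top\bff\le\bd$. Its dual is
\begin{equation}\label{eq:dual}
 \min_{\bx\ge\vzero}\ \EE(\bx),\qquad
 \EE(\bx)\coloneqq\tfrac12\bx^\top\bL\bx+\bd^\top\bx ,
\end{equation}
and an optimal potential $\bx^*$ gives the optimal flow $-\bC\bB\bx^*$. The optimum is at most $\EE(\vzero)=0$. As in~\cite{CPW21}, we call $\bx\ge\vzero$ a \emph{$(1+\eps)$-approximate solution} if $\EE(\bx)\le\EE(\bx^*)/(1+\eps)$.

\subsection{Our Results}

We keep the standing convention of~\cite{CPW21} that the ratio $U$ of the largest conductance to the smallest is at most $\poly(n)$.

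\begin{theorem}\label{thm:main}
There is a randomized algorithm that, for any instance of~\eqref{eq:dual} and any $0<\eps\le1/2$, computes a $(1+\eps)$-approximate solution with high probability in time $O(m\log^6 n\log(1/\eps))$.
\end{theorem}

With $\log^8 n$ in place of $\log^6 n$, this is the guarantee of~\cite[Theorem~1.1]{CPW21}. That paper also assumes that all nonzero numbers arising during the computation have magnitude between $n^{-O(1)}$ and $n^{O(1)}$. We do not use this assumption, and the entries of $\bd$ may have any magnitude.

The only result that the proof imports is a nearly linear time solver for symmetric diagonally dominant (SDD) linear systems, Fact~\ref{fact:solver}. Every proof of the theorem must supply a Laplacian solver, since for $\vone^\top\bd=0$ Problem~\eqref{eq:dual} amounts to the system $\bL\bx=-\bd$. The proof in~\cite{CPW21} also relies on one, through the sparsifier of~\cite{KLP15}.

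Since our algorithm otherwise uses only vector operations and products with $\bL$, it runs in parallel whenever the solver does.

\begin{corollary}\label{cor:parallel}
On a connected graph, a $(1+\eps)$-approximate solution can be computed with expected work $m\polylog(m)\log(1/\eps)$ and expected depth $\polylog(m)\log(1/\eps)$.
\end{corollary}

\subsection{Related Works}

\textbf{Algorithms for Flow Diffusion.}
To our knowledge, \cite{CPW21} contains the only previous proof of a nearly linear bound for~\eqref{eq:dual}. The general convex flow algorithm of~\cite{CKLPGS22} takes $m^{1+o(1)}$ time. Vladu~\cite{Vla25} gave a simple interior point method that needs $\Otil(n^{1/3})$ linear solves, and observed that it is not clear how to parallelize~\cite{CPW21}. For the related $\ell_1$-regularized PageRank problem, the active-set method of Wei and Yang~\cite{WY26} uses up to one solve per vertex of the optimal support.

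\medskip\noindent
\textbf{Newton Methods in the $\ell_\infty$-norm.}
The closest work in spirit is that of Liu, Sidford and Tu~\cite{LST26}. They scale a symmetric $M$-matrix with polylogarithmically many solves, by analyzing the logarithmic barrier in the $\ell_\infty$-norm. Their argument needs a linear term of one sign, and they explain that for this reason it does not cover quadratic programs such as~\eqref{eq:dual}. Earlier algorithms for scaling nonnegative matrices~\cite{CMTV17,ALOW17} use the stability of exponentials on $\ell_\infty$-balls, and solve a box-constrained quadratic program in each step. Our steps are unconstrained.

\medskip\noindent
\textbf{Penalty Methods for Obstacle Problems.}
Problem~\eqref{eq:dual} is a discrete obstacle problem, and our ingredients are classical. For exponential penalties see~\cite{KB72}, and for the monotone convergence of Newton's method when the Jacobian has a nonnegative inverse see~\cite[Chapter~13]{OR70}. Stewart and Wright~\cite{SW94} apply monotone Newton iterations to a penalized obstacle problem. In optimal stopping, entropy regularization produces an exponential penalty; Dong~\cite{Don22} studies its error and the convergence of policy iteration, which is a form of Newton's method. Our proximal term is borrowed from~\cite{Roc76}, and our treatment of large gradient entries resembles variable fixing in minimum cost flow~\cite{Tar85}. What we add is a quantitative statement: when these ingredients are combined at the right scale, $O(\log n)$ inexact Newton steps halve the $\ell_\infty$-error.

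\subsection{Future Directions}

\textbf{Locality and Other Norms.}
Two questions from~\cite{CPW21} are not addressed here. One is to find a strongly local algorithm that is nearly linear in the size of the output. Our output is supported inside the support of $\bx^*$, but our intermediate iterates are dense. The other is to treat the $\ell_p$-norm for $p>2$, where the edge terms become nonlinear as well.

\section{Technical Overview}

The algorithm maintains a vector $\bx$ and a bound $\delta$ on $\norm{\bx-\bx^*}_\infty$. Each phase halves $\delta$.

\subsection{Newton Steps as Averages}

In a phase we replace the constraint $\by\ge\vzero$ by an upward force $p(\by)$, whose value at vertex $i$ is proportional to $\exp(-y_i/\mu)$. Suppose that $\bz$ solves the equilibrium equation $\bL\bz+\bd=p(\bz)$, and measure the error of an iterate $\by$ by $\bt=(\by-\bz)/\mu$. One exact Newton step changes $\bt$ to
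\[
 (\bL+\bD)^{-1}\bD\,\varphi(\bt),\qquad \varphi(t)=1+t-e^t ,
\]
where $\bD$ is a positive diagonal matrix. Whatever $\bD$ is, the matrix $(\bL+\bD)^{-1}\bD$ is nonnegative and its rows sum to one. So each new error is an average of values of $\varphi$. Now $\varphi\le0$, and $\varphi(t)$ is about $t+1$ when $t$ is very negative. If we start below $\bz$, the iterates therefore never overshoot, and the largest error drops by about $\mu$ per step.

The force becomes negligible at height $O(\mu\log n)$, which suggests that $\bz$ lies within that distance of $\bx^*$. We can thus take $\mu=\Theta(\delta/\log n)$, and a phase needs $O(\log n)$ steps.

We make two adjustments to this outline. We add a small proximal term, so that $\bz$ exists even when $\vone^\top\bd=0$. We also cap the entries of the gradient at $\delta$, so that all phases look alike after scaling. Together they keep the condition number of every linear system polynomial in $n$, independently of $\eps$ and $\bd$.

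\subsection{Comparison with the Recursive Solver}

Table~\ref{tab:compare} lists the components of the two proofs. The only properties of the graph that enter our convergence analysis are a bound on its degrees and the maximum principle of Section~\ref{sec:maxprinciple}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{5.6cm}|p{4.8cm}|}
\hline
 & Chen, Peng and Wang~\cite{CPW21} & This paper\\
\hline
Constraints & Piecewise quadratic vertex functions, persistent search trees, compression & Exponential penalty (Lemma~\ref{lem:penalty})\\
\hline
Iteration & Inexact accelerated proximal gradient & Newton steps (Lemma~\ref{lem:newton})\\
\hline
Recursion & $j$-tree sparsifiers, vertex elimination & None\\
\hline
Imported tools & Low-stretch trees, tree decompositions, spectral sparsifiers & SDD solver\\
\hline
\end{tabular}
\caption{The components of the two proofs.}\label{tab:compare}
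\end{table}

\section{Preliminaries}

\paragraph{General Notation}
Inequalities, minima, maxima and scalar functions act on vectors entry by entry. We write $\Diag(\bv)$ for the diagonal matrix with diagonal $\bv$, and $\norm{\bv}_\bM=\sqrt{\bv^\top\bM\bv}$.

\paragraph{Graph}
We assume that $G$ is connected and $n\ge2$. Otherwise we treat each component separately: the optimum is finite only if $\bd$ has a nonnegative sum on every component, and isolated vertices get potential $0$.

Multiplying $c$ and $\bd$ by the same positive number does not change the approximate solutions. We may therefore assume that the largest weighted degree is $1/2$. Since $(\bL\bv)_i=\sum_{ij\in E}c(ij)(v_i-v_j)$, this gives
\begin{equation}\label{eq:Lnorm}
 \norm{\bL\bv}_\infty\le\norm{\bv}_\infty\qquad\text{for all }\bv\in\Real^V .
\end{equation}
Let $c_{\min}$ be the smallest conductance after this scaling. We fix the parameters
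\begin{equation}\label{eq:params}
 N\coloneqq\frac{n^2}{c_{\min}},\qquad
 \gamma\coloneqq\frac1{12N},\qquad
 K\coloneqq4\Big\lceil\log_2\frac3\gamma\Big\rceil .
\end{equation}
Then $n\le N\le2mn^2U$, so $K=O(\log N)=O(\log n)$.\footnote{The last equality uses $m\le\poly(n)$. For a multigraph with $m>n^3$, form the matrix $\bL$ once, in $O(m)$ time. It has at most $n^2$ nonzero entries and $\log N=O(\log m)$, so the rest of the algorithm takes $n^2\polylog(m)\log(1/\eps)=O(m\log(1/\eps))$ time.}

\paragraph{Optimal Potential}
As $\bL\vone=\vzero$ and $\vone^\top\bd\ge0$, subtracting $(\min_ix_i)\vone$ from a feasible $\bx$ does not increase $\EE$. On the closed cone $\{\bx:\min_ix_i=0\}$, the form $\bx^\top\bL\bx$ is positive away from the origin, so $\EE$ grows quadratically there and attains its minimum. We fix such a minimizer $\bx^*$. It is optimal for~\eqref{eq:dual}, so together with the first-order conditions we have
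\begin{equation}\label{eq:kkt}
 \min_ix^*_i=0,\qquad
 \blam\coloneqq\bL\bx^*+\bd\ge\vzero,\qquad
 \lambda_i=0\ \text{ whenever }x^*_i>0 .
\end{equation}

\paragraph{Linear System Solvers}
A symmetric matrix $\bM$ is SDD if $M_{ii}\ge\sum_{j\ne i}|M_{ij}|$ for all $i$. Nearly linear time SDD solvers are due to Spielman and Teng~\cite{ST14}. We use the following weak form of the main theorem of Koutis, Miller and Peng.

\begin{fact}[\cite{KMP11}]\label{fact:solver}
Let $\bM$ be a positive definite $n\times n$ SDD matrix with $O(m)$ nonzero entries, let $\bb\in\Real^n$, and let $0<\eta\le1/2$. In expected time $O(m\log^2n\log(1/\eta))$ one can compute a vector $\bw$ that, with probability at least $1/2$, satisfies $\norm{\bw-\bM^{-1}\bb}_\bM\le\eta\norm{\bM^{-1}\bb}_\bM$.
\end{fact}

\paragraph{Model of Computation}
Like~\cite{CPW21}, we count arithmetic operations on real numbers and do not study bit complexity. The errors of the linear solver are part of our analysis. Section~\ref{sec:cost} shows that the exponentials can be evaluated with arithmetic operations alone.

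\subsection{The Maximum Principle}\label{sec:maxprinciple}

The formula for $(\bL\bv)_i$ gives the following at once.

\begin{fact}\label{fact:max}
If $v_i$ is a largest entry of $\bv$, then $(\bL\bv)_i\ge0$. If it is a smallest entry, then $(\bL\bv)_i\le0$.
\end{fact}

We also need a standard quantitative version.

\begin{lemma}\label{lem:max}
Let $\beta\ge0$. Suppose that $\bv$ has a nonpositive entry, and that $(\bL\bv)_i\le\beta$ whenever $v_i>0$. Then $\bv\le N\beta\vone$.
\end{lemma}

\begin{proof}
Consider an edge $ij$ with $v_i>0$ and $v_i>v_j$, and let $S=\{k:v_k\ge v_i\}$. In the sum $\sum_{k\in S}(\bL\bv)_k$, edges inside $S$ cancel and each edge leaving $S$ contributes a positive term. Hence
\[
 c_{\min}(v_i-v_j)\le\sum_{k\in S}(\bL\bv)_k\le n\beta .
\]
From any vertex, follow a shortest path to the set of vertices where $\bv$ is nonpositive. The path has fewer than $n$ edges, and $\bv$ drops by at most $n\beta/c_{\min}$ along each of them.
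\end{proof}

\section{The Main Algorithm: Proving Theorem~\ref{thm:main}}

The theorem follows by repeated use of a routine that halves the distance to $\bx^*$. Neither the input nor the output of this routine has to be feasible.

\begin{lemma}\label{lem:halve}
Suppose that $\delta>0$ and $\norm{\bx-\bx^*}_\infty\le\delta$. Then Algorithm~\ref{algo:halve}, called as
\[
 \by=\textup{\textsc{Halve}}(\bx,\delta),
\]
returns a vector with $\norm{\by-\bx^*}_\infty\le\delta/2$. It takes $8K$ Newton steps and runs in expected time $O(m\log^4n)$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Solving Problem~\eqref{eq:dual}}\label{algo:main}
\begin{algorithmic}[1]
\Procedure{Diffusion}{$G,\bd,\eps$}
 \State $s\gets\max_i(-d_i)$
 \If{$s\le0$} \Return $\vzero$ \EndIf
 \State $\bx\gets\vzero$, \ $\delta\gets Ns$
 \While{$\delta>\eps s/(2n)$}
  \State $\bx\gets\textsc{Halve}(\bx,\delta)$, \ $\delta\gets\delta/2$
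 \EndWhile
 \State \Return $\widehat\bx\coloneqq\max\{\bx-\delta\vone,\vzero\}$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We analyze Algorithm~\ref{algo:main}. If $s\le0$, then $\bd\ge\vzero$ and $\vzero$ is optimal. So let $s>0$.

\textbf{Correctness:}
By~\eqref{eq:kkt}, $(\bL\bx^*)_i=-d_i\le s$ whenever $x_i^*>0$, so Lemma~\ref{lem:max} gives $\norm{\bx^*}_\infty\le Ns$. Thus $\norm{\bx-\bx^*}_\infty\le\delta$ holds at the start, and Lemma~\ref{lem:halve} preserves it.

At the end, $\vzero\le\widehat\bx\le\bx^*$, and $\bv=\widehat\bx-\bx^*$ has $\norm{\bv}_\infty\le2\delta\le\eps s/n$. The vector $\bv$ vanishes wherever $\bx^*$ does, so $\blam^\top\bv=0$. Using~\eqref{eq:Lnorm},
\[
 \EE(\widehat\bx)-\EE(\bx^*)=\blam^\top\bv+\tfrac12\bv^\top\bL\bv
 \le\tfrac n2\norm{\bv}_\infty^2\le\tfrac14\eps s^2 .
\]
The potential that equals $s$ at one vertex with $d_i=-s$, and $0$ elsewhere, has value at most $s^2/4-s^2$. Hence $|\EE(\bx^*)|\ge3s^2/4$. The gap above is then at most $\frac{\eps}{1+\eps}|\EE(\bx^*)|$, which means that $\EE(\widehat\bx)\le\EE(\bx^*)/(1+\eps)$.

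\textbf{Time Complexity:}
There are $\lceil\log_2(2nN/\eps)\rceil=O(\log n\log(1/\eps))$ calls to \textsc{Halve}, so the expected time is at most some $T=O(m\log^5n\log(1/\eps))$. The output is always correct. Restart the algorithm whenever a run has used time $2T$. By Markov's inequality each run finishes with probability at least $1/2$, so $O(\log n)$ runs suffice with high probability.
\end{proof}

\subsection{Proving Lemma~\ref{lem:halve}}

For the rest of the paper, fix $\bx$ and $\delta>0$ with $\norm{\bx-\bx^*}_\infty\le\delta$. Define a length scale, a starting point below $\bx^*$, and a capped gradient by
\begin{equation}\label{eq:data}
 \mu\coloneqq\delta/K,\qquad
 \ba\coloneqq\bx-2\delta\vone,\qquad
 \bg\coloneqq\min\{\bL\bx+\bd,\ \delta\vone\} .
\end{equation}
Algorithm~\ref{algo:halve} is Newton's method for the equation $F(\by)=\vzero$, where
\begin{equation}\label{eq:F}
 F(\by)\coloneqq\bg+(\bL+\gamma\bI)(\by-\ba)-p(\by),\qquad
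 p(\by)\coloneqq3\delta\exp(-\by/\mu) .
\end{equation}
The map $F$ is the gradient of the strongly convex function $\bg^\top\by+\frac12\norm{\by-\ba}_{\bL+\gamma\bI}^2+\mu\vone^\top p(\by)$. It therefore has a unique zero, which we call $\bz$.

\begin{algorithm}[ht]
\caption{Halving the error}\label{algo:halve}
\begin{algorithmic}[1]
\Procedure{Halve}{$\bx,\delta$}
 \State Define $\mu,\ba,F,p$ by~\eqref{eq:data} and~\eqref{eq:F}, and set $\by\gets\ba$
 \For{$k=1,\dots,8K$}
  \State $\bD\gets\Diag(p(\by))/\mu$, \ $\bM\gets\bL+\gamma\bI+\bD$
  \State Find $\bw$ with $\norm{\bM\bw+F(\by)}_\infty\le\gamma\mu$ \label{line:solve}
  \State $\by\gets\by+\bw$
 \EndFor
 \State \Return $\by$
\EndProcedure
\end{algorithmic}
\end{algorithm}

For $R\ge1$, we say that $\by$ is \emph{$R$-close} if
\[
 -R\mu\vone\le\by-\bz\le\mu\vone .
\]
We need three statements: $\bz$ is near $\bx^*$, each step makes progress towards $\bz$, and each step is cheap. The first is proved in Section~\ref{sec:penalty}, and the other two in Section~\ref{sec:newton}.

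\begin{lemma}\label{lem:penalty}
$\norm{\bz-\bx^*}_\infty\le\delta/4$.
\end{lemma}

\begin{lemma}\label{lem:newton}
If $\by$ is $R$-close and $\bw$ satisfies the condition in line~\ref{line:solve}, then $\by+\bw$ is $\max\{R-\frac12,1\}$-close.
\end{lemma}

\begin{lemma}\label{lem:cost}
If $\by$ is $4K$-close, then line~\ref{line:solve} can be carried out in expected time $O(m\log^3n)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
The definition of $\ba$ gives
\begin{equation}\label{eq:anchor}
 \delta\vone\le\bx^*-\ba\le3\delta\vone .
\end{equation}
By Lemma~\ref{lem:penalty}, all entries of $\bz-\ba$ then lie between $0$ and $4\delta=4K\mu$, so $\ba$ is $4K$-close. By Lemma~\ref{lem:newton}, every iterate is $4K$-close and the last one is $1$-close. The output thus satisfies $\norm{\by-\bx^*}_\infty\le\mu+\delta/4\le\delta/2$. The time bound follows from Lemma~\ref{lem:cost} and $K=O(\log n)$.
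\end{proof}

\section{The Exponential Penalty}\label{sec:penalty}

Here we prove Lemma~\ref{lem:penalty}. We first check that capping the gradient preserves the optimality conditions at $\bx^*$, and then apply the maximum principle to $\bz-\bx^*$ from each side.

\begin{proof}[Proof of Lemma~\ref{lem:penalty}]
Let
\[
 \bh\coloneqq\bg+\bL(\bx^*-\bx)=\min\{\blam,\ \delta\vone+\bL(\bx^*-\bx)\} .
\]
By~\eqref{eq:Lnorm}, the second argument of the minimum has entries in $[0,2\delta]$. So~\eqref{eq:kkt} shows that $\vzero\le\bh\le2\delta\vone$, and that $h_i=0$ whenever $x_i^*>0$. Put $\bv=\bz-\bx^*$. Since $\bL\ba=\bL\bx$, the equation $F(\bz)=\vzero$ reads
\begin{equation}\label{eq:error}
 \bL\bv=p(\bz)-\bh-\gamma(\bz-\ba) .
\end{equation}

\textbf{Upper bound:}
Let $v_i$ be a largest entry of $\bv$, and suppose that $v_i>0$. Then $z_i\ge v_i$, and $z_i-a_i\ge\delta$ by~\eqref{eq:anchor}. Fact~\ref{fact:max} and~\eqref{eq:error} give
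\[
 0\le(\bL\bv)_i\le3\delta\exp(-v_i/\mu)-\gamma\delta .
\]
Hence $v_i\le\mu\ln(3/\gamma)\le\mu K/4=\delta/4$.

\textbf{Lower bound:}
Let $i$ be any vertex with $v_i<0$. Then $z_i-a_i\le3\delta$ by~\eqref{eq:anchor}. If $x_i^*>0$, then $h_i=0$. If $x_i^*=0$, then $z_i<0$, and so $p(\bz)_i-h_i\ge3\delta-2\delta$. By~\eqref{eq:error},
\begin{equation}\label{eq:lower}
 (\bL\bv)_i\ge
 \begin{cases}
  -3\gamma\delta&\text{if }x_i^*>0,\\
  \delta-3\gamma\delta&\text{if }x_i^*=0.
 \end{cases}
\end{equation}
Recall that $\bx^*$ has a zero entry. If all entries of $\bv$ were negative, then summing~\eqref{eq:lower} would give $0=\vone^\top\bL\bv\ge\delta-3n\gamma\delta>0$, a contradiction. So $-\bv$ has a nonpositive entry, and by~\eqref{eq:lower} it satisfies the hypotheses of Lemma~\ref{lem:max} with $\beta=3\gamma\delta$. Its entries are therefore at most $3N\gamma\delta=\delta/4$.
\end{proof}

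\section{Inexact Newton Steps}\label{sec:newton}

It remains to prove Lemmas~\ref{lem:newton} and~\ref{lem:cost}. Fix an iterate $\by$, with matrices $\bD$ and $\bM$ as in Algorithm~\ref{algo:halve}, and let $\bt=(\by-\bz)/\mu$. Then $p(\by)=\mu\bD\vone$ and $p(\bz)=\mu\bD\exp(\bt)$. Subtracting $F(\bz)=\vzero$ from $F(\by)$ gives
\begin{equation}\label{eq:Ft}
 F(\by)/\mu=(\bL+\gamma\bI)\bt+\bD\big(\exp(\bt)-\vone\big) .
\end{equation}

\subsection{Proving Lemma~\ref{lem:newton} via Averaging}

\begin{proof}[Proof of Lemma~\ref{lem:newton}]
Write $\bM\bw+F(\by)=\gamma\mu\br$, where $\norm{\br}_\infty\le1$. The new error is $\bt'=\bt+\bw/\mu$, so $\bM\bt'=\bM\bt-F(\by)/\mu+\gamma\br$. By~\eqref{eq:Ft}, this says
\begin{equation}\label{eq:step}
 \bL\bt'+(\bD+\gamma\bI)\bt'=\bD\varphi(\bt)+\gamma\br,\qquad
 \varphi(t)\coloneqq1+t-e^t .
\end{equation}

Let $R'=\max\{R-\frac12,1\}$. The function $\varphi$ is concave and nonpositive, with
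\[
 \varphi(1)=2-e\ge-1,\qquad \varphi(-R)=1-R-e^{-R}\ge\tfrac12-R .
\]
So it maps $[-R,1]$ into $[-R',0]$. For every $i$, both $\varphi(t_i)$ and $r_i$ thus lie in $[-R',1]$, and so does their weighted average
\[
 \theta_i\coloneqq\frac{D_{ii}\,\varphi(t_i)+\gamma r_i}{D_{ii}+\gamma} .
\]
By~\eqref{eq:step} and Fact~\ref{fact:max}, a largest entry $t_i'$ of $\bt'$ is at most $\theta_i$, and a smallest entry $t_j'$ is at least $\theta_j$. Hence all entries of $\bt'$ lie in $[-R',1]$.
\end{proof}

\subsection{Proving Lemma~\ref{lem:cost} via an SDD Solver}\label{sec:cost}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Since $\by$ is $4K$-close, Lemma~\ref{lem:penalty} gives $y_i\ge z_i-4\delta\ge-5\delta$ for all $i$. Hence $D_{ii}\le3Ke^{5K}$. Also $|t_i|\le4K$ and $|e^{t_i}-1|\le2$. Set $W=14Ke^{5K}=N^{O(1)}$. By~\eqref{eq:Lnorm} and~\eqref{eq:Ft}, the eigenvalues of the SDD matrix $\bM$ lie in $[\gamma,W]$, and $\norm{F(\by)}_\infty\le W\mu$.

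Apply Fact~\ref{fact:solver} with $\bb=-F(\by)$ and $\eta=(\gamma/W)^2/n$. If it succeeds, then
\[
 \norm{\bM\bw-\bb}_2
 \le\sqrt W\,\norm{\bw-\bM^{-1}\bb}_\bM
 \le\eta\sqrt{W/\gamma}\,\norm{\bb}_2
 \le\eta\sqrt{nW/\gamma}\;W\mu
 \le\gamma\mu .
\]
We test the condition of line~\ref{line:solve} in $O(m)$ time, and call the solver again if it fails. The expected number of calls is at most two. As $\log(1/\eta)=O(\log n)$, each takes expected time $O(m\log^3n)$.
\end{proof}

\paragraph{Evaluating the Exponentials}
Line~\ref{line:solve} does not need $p(\by)$ exactly. Replace it by a nonnegative vector within $\ell_\infty$-distance $\tau\mu$, where $\tau\le1$, and solve the perturbed system to residual $\gamma\mu/2$ as above. The bounds in the last proof hold with $W+1$ in place of $W$, so $\norm{\bw}_\infty\le\sqrt n\,(W+2)\mu/\gamma$. The true residual is at most $\gamma\mu/2+\tau(\mu+\norm{\bw}_\infty)$, which is at most $\gamma\mu$ for a suitable $\tau=N^{-O(1)}$. It is thus enough to compute $e^q$ to additive error $N^{-O(1)}$ for $q\le5K$. For a large constant $C$, return $0$ if $q<-C\log N$, and otherwise sum $O(\log N)$ terms of the Taylor series. This adds $O(n\log n)$ operations per step.

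\begin{proof}[Proof of Corollary~\ref{cor:parallel}]
Suppose that $\bM$ is a Laplacian plus a positive diagonal matrix and has condition number at most $\kappa$. Peng and Spielman~\cite{PS14} achieve the guarantee of Fact~\ref{fact:solver} for such $\bM$ with work $m\polylog(n\kappa)\log(1/\eta)$ and depth $\polylog(n\kappa)\log(1/\eta)$. We use their solver in Lemma~\ref{lem:cost}, where $\kappa=W/\gamma=N^{O(1)}$. There are $O(\log N\log(N/\eps))$ Newton steps. Apart from the solver, they consist of entrywise operations, maxima and products with $\bL$, which take nearly linear work and polylogarithmic depth.
\end{proof}

\begin{thebibliography}{CKLPGS22}

\bibitem[ALOW17]{ALOW17}
Z.~Allen-Zhu, Y.~Li, R.~Oliveira, and A.~Wigderson.
Much faster algorithms for matrix scaling.
In \emph{FOCS}, 2017. arXiv:1704.02315.

\bibitem[CKLPGS22]{CKLPGS22}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst~Gutenberg, and S.~Sachdeva.
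Maximum flow and minimum-cost flow in almost-linear time.
In \emph{FOCS}, 2022.

\bibitem[CMTV17]{CMTV17}
M.~B. Cohen, A.~Madry, D.~Tsipras, and A.~Vladu.
Matrix scaling and balancing via box constrained Newton's method and interior point methods.
In \emph{FOCS}, 2017. arXiv:1704.02310.

\bibitem[CPW21]{CPW21}
L.~Chen, R.~Peng, and D.~Wang.
$\ell_2$-norm flow diffusion in near-linear time.
In \emph{FOCS}, 2021. arXiv:2105.14629.

\bibitem[Don22]{Don22}
Y.~Dong.
Randomized optimal stopping problem in continuous time and reinforcement learning algorithm.
arXiv:2208.02409, 2022.

\bibitem[FWY20]{FWY20}
K.~Fountoulakis, D.~Wang, and S.~Yang.
$p$-norm flow diffusion for local graph clustering.
In \emph{ICML}, 2020.

\bibitem[KB72]{KB72}
B.~W. Kort and D.~P. Bertsekas.
A new penalty function method for constrained minimization.
In \emph{IEEE Conference on Decision and Control}, 1972.

\bibitem[KLP15]{KLP15}
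I.~Koutis, A.~Levin, and R.~Peng.
Faster spectral sparsification and numerical algorithms for SDD matrices.
\emph{ACM Transactions on Algorithms}, 12(2), 2015.

\bibitem[KMP11]{KMP11}
I.~Koutis, G.~L. Miller, and R.~Peng.
A nearly-$m\log n$ time solver for SDD linear systems.
In \emph{FOCS}, 2011. arXiv:1102.4842.

\bibitem[LST26]{LST26}
C.-H. Liu, A.~Sidford, and T.-W. Tu.
Near-optimal parallel $M$-matrix scaling.
arXiv:2610.22302, 2026.

\bibitem[OR70]{OR70}
J.~M. Ortega and W.~C. Rheinboldt.
\emph{Iterative Solution of Nonlinear Equations in Several Variables}.
Academic Press, 1970.

\bibitem[PS14]{PS14}
R.~Peng and D.~A. Spielman.
An efficient parallel solver for SDD linear systems.
In \emph{STOC}, pages 333--342, 2014.

\bibitem[Roc76]{Roc76}
R.~T. Rockafellar.
Monotone operators and the proximal point algorithm.
\emph{SIAM Journal on Control and Optimization}, 14(5):877--898, 1976.

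\bibitem[ST14]{ST14}
D.~A. Spielman and S.-H. Teng.
Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems.
\emph{SIAM Journal on Matrix Analysis and Applications}, 35(3):835--885, 2014.

\bibitem[SW94]{SW94}
D.~E. Stewart and S.~J. Wright.
Monotone convergent methods for a variational inequality.
\emph{Proceedings of the Centre for Mathematics and its Applications}, 33:195--208, 1994.

\bibitem[Tar85]{Tar85}
\'E.~Tardos.
A strongly polynomial minimum cost circulation algorithm.
\emph{Combinatorica}, 5(3):247--255, 1985.

\bibitem[Vla25]{Vla25}
A.~Vladu.
Breaking the barrier of self-concordant barriers: faster interior point methods for M-matrices.
In \emph{STOC}, 2025. arXiv:2504.20619.

\bibitem[WY26]{WY26}
Z.~Wei and M.~Yang.
A simple active-set method for PageRank-based local graph clustering.
arXiv:2608.16339, 2026.

\end{thebibliography}

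\end{document}
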